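\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Group Connectivity under $3$-Edge-Connectivity\\ without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Li, Li and Wang proved that neither of $\Z_4$-connectivity and $\Z_2^2$-connectivity implies the other, even for $3$-edge-connected cubic graphs. Their proof starts from two graphs whose properties Hu\v{s}ek, Moheln\'{i}kov\'{a} and \v{S}\'{a}mal had established by computer. We give a short self-contained proof that needs no computer. Replacing all four vertices of $K_4$ by copies of $K_{2,3}$ gives a graph that is $\Z_2^2$-connected and not $\Z_4$-connected. Making the same replacement on one side of $K_{3,3}$ gives a graph that is $\Z_4$-connected and not $\Z_2^2$-connected.
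\\[2mm]
\textbf{AMS Subject Classification (2010):} 05C21, 05C40, 05C15
\end{abstract}

\section{Introduction}

Our graphs are finite and have no loops. Let $S$ be an additive Abelian group, let $G$ be a graph with a fixed orientation, and let $\varphi:E(G)\to S$. The {\bf outflow} from a vertex $v$ along an incident edge $e$ is $\varphi(e)$ if $v$ is the tail of $e$, and $-\varphi(e)$ if $v$ is its head. We write $\partial\varphi(v)$ for the sum of the outflows from $v$. A {\bf boundary} of $G$ is a function $\beta:V(G)\to S$ whose values sum to $0$. A {\bf $\beta$-flow} is a mapping $\varphi:E(G)\to S\setminus\{0\}$ with $\partial\varphi=\beta$, and $\beta$ is {\bf feasible} if such a mapping exists. The graph is {\bf $S$-connected} if all its boundaries are feasible. Reversing an edge and negating its value changes no outflow, so we may orient the edges as we please.

Tutte \cite{Tutte} showed that the feasibility of the zero boundary depends on $S$ only through $|S|$. When Jaeger, Linial, Payan and Tarsi \cite{JLPT} defined group connectivity, they left open whether the same holds for $S$-connectivity, already for the groups $\Z_4$ and $\Z_2^2$. The survey of Lai, Li, Shao and Zhan contains the following version of the question.

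\begin{problem}\label{prob}{\em \cite[Problem 1.8]{LLSZ}}
If $S$ and $T$ are Abelian groups of equal order, must every $3$-edge-connected $S$-connected graph be $T$-connected?
\end{problem}

Hu\v{s}ek, Moheln\'{i}kov\'{a} and \v{S}\'{a}mal \cite{HMS} found graphs with vertices of degree $2$ that separate $\Z_4$ from $\Z_2^2$ in both directions. They checked the connectivity of these graphs by computer, and asked both for $3$-edge-connected examples and for a computer-free proof. Han, Li, Li and Wang \cite{HLLW} assembled copies of those graphs into $3$-edge-connected examples, including cubic ones, and so answered Problem \ref{prob}. Langhede and Thomassen \cite{LT} report planar $3$-edge-connected examples for one direction, also derived from \cite{HMS}. These constructions inherit the computation in \cite{HMS}, and we know of no earlier proof that avoids it.

We prove the main results of \cite{HLLW} (Theorems 1.4 and 1.7 there) directly from the definitions, in the following form.

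\begin{theorem}\label{main}
~
\begin{itemize}
\item[(1)] Some $3$-edge-connected cubic graph on $20$ vertices is $\Z_2^2$-connected and not $\Z_4$-connected.
\item[(2)] Some $3$-edge-connected cubic graph on $18$ vertices is $\Z_4$-connected and not $\Z_2^2$-connected.
\end{itemize}
In each case, repeatedly replacing a vertex by a triangle gives infinitely many $3$-edge-connected cubic examples, and repeated $2$-sums give infinitely many $3$-edge-connected examples.
\end{theorem}

Every $3$-edge-connected graph is $S$-connected whenever $|S|\ge 6$ \cite{JLPT}. Two non-isomorphic Abelian groups of equal order are either $\Z_4$ and $\Z_2^2$ or have order at least $8$. Hence Theorem \ref{main} also yields the classification in \cite{HLLW}.

\begin{corollary}
For non-isomorphic finite Abelian groups $S$ and $T$ of equal order, the answer to Problem \ref{prob} is negative exactly when $\{S,T\}=\{\Z_4,\Z_2^2\}$.
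\end{corollary}

From \cite{HLLW} we take the idea of replacing a vertex by a graph that excludes prescribed values on the three incident edges, and also the constant boundary $1$ on $K_4$. In \cite{HLLW} the inserted graph must already distinguish the two groups, which is why the computation is needed. We insert $K_{2,3}$, as in the cubic case of Meredith's construction \cite{Meredith}. This graph does not distinguish the groups: over either one it can exclude any one triple of values, and never more than one. The difference between the groups then appears in the host graphs $K_4$ and $K_{3,3}$, where it can be found by hand.

Section \ref{sec:replace} describes the effect of the replacement, Section \ref{sec:cubic} proves Theorem \ref{main}, and Section \ref{sec:remarks} gives a consequence for graphs with few $3$-edge-cuts.

\section{Constructions via vertex replacements}\label{sec:replace}

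From now on $S$ is $\Z_4$ or $\Z_2^2$. We begin with the triangle and with $K_{2,3}$.

\begin{lemma}\label{triangle}
Let $\gamma$ be a boundary of a triangle. The number of $\gamma$-flows is $1$, $2$ or $3$ according as $\gamma$ vanishes at no vertex, at exactly one vertex, or at all three. In particular, the triangle is $S$-connected.
\end{lemma}

\begin{proof}
Orient the triangle cyclically and fix $\varphi:E\to S$ with $\partial\varphi=\gamma$. The mappings with this boundary are $\varphi-y$ for constants $y\in S$, and $\varphi-y$ is nowhere zero exactly when $y$ is not a value of $\varphi$. Two edges have the same value exactly when $\gamma$ vanishes at their common end. So $\varphi$ takes $3$, $2$ or $1$ distinct values in the respective cases. Since $\gamma$ sums to $0$, there is no other case.
\end{proof}

\begin{lemma}\label{lists}
Let $b_1,b_2,b_3,s\in S$. The system
\[
x_1+x_2+x_3=s,\qquad x_i\in S\setminus\{0,b_i\}\quad(i=1,2,3)
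\]
has no solution if and only if there is an element $d$ of order $2$ with $b_1=b_2=b_3=d$ and $s\in\{0,d\}$.
\end{lemma}

\begin{proof}
Put $L_i=S\setminus\{0,b_i\}$. If every $b_i$ equals an element $d$ of order $2$, then every $L_i$ is the nonzero coset of $\{0,d\}$. Thus $L_1+L_2+L_3=S\setminus\{0,d\}$, and the system is unsolvable exactly when $s\in\{0,d\}$.

It remains to show that an unsolvable system has such $b_i$. Let $\{i,j,k\}=\{1,2,3\}$. The set $L_i+L_j$ is disjoint from $s-L_k$, so it has at most two elements. Hence $|L_i|=|L_j|=2$, and if $L_j=\{y,y+d\}$ then $L_i+d=L_i$. It follows that $d$ has order $2$ and that $L_i$ and $L_j$ are cosets of $\{0,d\}$. Neither contains $0$, so $b_i=b_j=d$.
\end{proof}

Denote the vertices of degree $2$ in $K_{2,3}$ by $a_1,a_2,a_3$, and the other two by $p,q$. Let $\gamma$ be a boundary, and direct all edges away from the $a_i$. If $a_ip$ receives $x_i$, then $a_iq$ must receive $\gamma(a_i)-x_i$. So $\gamma$-flows correspond to solutions of the system in Lemma \ref{lists} with $b_i=\gamma(a_i)$ and $s=-\gamma(p)$. Consequently $K_{2,3}$ has an infeasible boundary (for $\Z_2^2$ this is a case of \cite[Theorem 4]{LT}). Moreover, every infeasible boundary $\gamma$ satisfies
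\begin{equation}\label{rigid}
\gamma(a_1)=\gamma(a_2)=\gamma(a_3)=-\gamma(p)-\gamma(q),
\end{equation}
because the common value $d$ satisfies $d=3d=-\gamma(p)-\gamma(q)$.

Let $v$ be a vertex of a cubic graph $K$, with incident edges $e_1,e_2,e_3$. The {\bf triple} of a mapping at $v$ is the list of its outflows from $v$ along $e_1,e_2,e_3$. To {\bf replace $v$ by $K_{2,3}$}, delete $v$, add a copy of $K_{2,3}$, and attach $e_i$ to $a_i$ for each $i$ (Figure \ref{fig}). Replacement by a triangle $a_1a_2a_3$ is defined in the same way. For $U\subseteq V(K)$, let $K^U$ be the cubic graph obtained by replacing every vertex of $U$ by $K_{2,3}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
\node[dot,label=above:$v$] (v) at (0,0.6) {};
\node[dot,label=above:$p$] (p) at (5.2,1.1) {};
\node[dot,label=above:$q$] (q) at (6.8,1.1) {};
\foreach \i/\x in {1/-1,2/0,3/1}{
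  \draw (v) -- (\x,-0.7) node[below] {$e_\i$};
  \node[dot,label=below left:$a_\i$] (a\i) at (6+1.5*\x,0) {};
  \draw (p) -- (a\i) -- (q);
  \draw (a\i) -- (6+1.5*\x,-0.7) node[below] {$e_\i$};
}
\draw[->,thick] (2,0.2) -- (3,0.2);
\end{tikzpicture}
\caption{\small\it Replacing a vertex by $K_{2,3}$.}\label{fig}
\end{figure}

\begin{lemma}\label{replace}
Let $K$ be a cubic graph and $U\subseteq V(K)$.
\begin{itemize}
\item[(1)] $K^U$ is $S$-connected if and only if, for every boundary $\beta$ of $K$ and every choice of one forbidden triple $f_v\in S^3$ for each $v\in U$, some $\beta$-flow of $K$ has a triple different from $f_v$ at every $v\in U$.
\item[(2)] A graph obtained by replacing a vertex of $K$ by a triangle is $S$-connected if and only if $K$ is.
\item[(3)] Replacing a vertex by $K_{2,3}$ or by a triangle preserves $3$-edge-connectivity.
\end{itemize}
\end{lemma}

\begin{proof}
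(1) Let $R_v$ be the copy of $K_{2,3}$ that replaces $v$. A boundary $\gamma$ of $K^U$ induces a boundary $\beta$ of $K$ by summing over each $R_v$, and every $\gamma$-flow restricts to a $\beta$-flow. Conversely, consider a $\beta$-flow with triple $(t_1,t_2,t_3)$ at $v$. It extends over $R_v$ exactly when the boundary of $R_v$ given by
\begin{equation}\label{residual}
a_i\mapsto\gamma(a_i)-t_i,\qquad p\mapsto\gamma(p),\qquad q\mapsto\gamma(q)
\end{equation}
is feasible. By \eqref{rigid}, for a given $\gamma$ at most one triple at $v$ fails this test. This proves the ``if'' part.

For the ``only if'' part, let $\beta$ and the $f_v$ be given. We may assume that the entries of $f_v$ sum to $\beta(v)$, since otherwise $f_v$ forbids nothing and can be exchanged for a triple that does have this sum. Define $\gamma$ on each $R_v$ by taking an infeasible boundary of $R_v$ and adding the $i$th entry of $f_v$ at $a_i$. Put $\gamma=\beta$ elsewhere. Then $\gamma$ is a boundary inducing $\beta$, and $f_v$ fails the test at $v$. So any $\gamma$-flow restricts to the required $\beta$-flow.

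(2) Every boundary $\beta$ of $K$ is induced by a boundary $\gamma$ of the new graph. As above, $\gamma$-flows restrict to $\beta$-flows, and by Lemma \ref{triangle} every $\beta$-flow extends to a $\gamma$-flow.

(3) Let $K$ be $3$-edge-connected, so that $K-v$ is connected, and let $R$ replace $v$. A cut with at most two edges would have to split $V(R)$, or it would be a cut of $K$. As $R$ is $2$-edge-connected, all its edges would then lie in $R$. Hence $K-v$ and $a_1,a_2,a_3$ would be on one side. This leaves nothing for the other side if $R$ is a triangle. If $R=K_{2,3}$, it leaves a nonempty subset of $\{p,q\}$, which sends out at least three edges.
\end{proof}

\section{Constructions of the two cubic graphs}\label{sec:cubic}

Let $G_1$ be obtained from $K_4$ by replacing all four vertices by $K_{2,3}$. Let $G_2$ be obtained from $K_{3,3}$ by replacing the three vertices of one side by $K_{2,3}$. These cubic graphs have $20$ and $18$ vertices, and they are $3$-edge-connected by Lemma \ref{replace}(3). By Lemma \ref{replace}(1), we can decide their group connectivity by working in $K_4$ and $K_{3,3}$ with one forbidden triple at each replaced vertex.

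\begin{theorem}\label{thmG1}
The graph $G_1$ is $\Z_2^2$-connected and is not $\Z_4$-connected.
\end{theorem}

\begin{proof}
Over $\Z_4$, give $K_4$ the constant boundary $1$ and forbid $(3,3,3)$ at every vertex, as in \cite[Lemma 3.1]{HLLW}. Up to order, the remaining triples of nonzero elements with sum $1$ are $(1,1,3)$ and $(1,2,2)$. Each has more $1$'s than $3$'s. But an edge has outflow $1$ at one end exactly when it has outflow $3$ at the other, so the total numbers of $1$'s and $3$'s are equal. Thus $G_1$ is not $\Z_4$-connected.

Over $\Z_2^2$, let $\beta$ be a boundary of $K_4$ and put $W=\{u:\beta(u)\ne0\}$. Note that $|W|\neq1$. We show that there are more $\beta$-flows than four forbidden triples can exclude.

Fix a vertex $v$ and a triple $t=(t_u)_{u\ne v}$ of nonzero elements with sum $\beta(v)$. The $\beta$-flows with triple $t$ at $v$ correspond to the flows on the triangle $K_4-v$ with boundary $u\mapsto\beta(u)+t_u$. By Lemma \ref{triangle}, their number is
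\begin{equation}\label{count}
1+|\{u\ne v:t_u=\beta(u)\}|-\varepsilon(t),
\end{equation}
where $\varepsilon(t)=1$ if $t_u=\beta(u)$ for all three $u$, and $\varepsilon(t)=0$ otherwise. So a forbidden triple at $v$ excludes at most three flows. It excludes at most two unless the other three vertices are in $W$, and at most one if $W=\emptyset$.

To count all $\beta$-flows, sum \eqref{count} over $t$. An element is a sum of an ordered pair of nonzero elements in three ways if it is $0$, and in two ways otherwise. This gives the following counts.
\begin{itemize}
\item There are $6$ triples $t$ if $\beta(v)=0$, and $7$ otherwise.
\item For $u\in W\setminus\{v\}$, the equality $t_u=\beta(u)$ holds for three of them if $\beta(u)=\beta(v)$, and for two otherwise. For $u\notin W$ it holds for none.
\item One of them has $\varepsilon(t)=1$ if the three vertices other than $v$ are in $W$, and otherwise none has.
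\end{itemize}
If $|W|\le3$, choose $v\notin W$. If $|W|=4$, then two vertices have the same value of $\beta$, and we choose $v$ to be one of them. We obtain
\[
\begin{array}{c|l|l}
|W| & \text{number of $\beta$-flows} & \text{number excluded, at most}\\ \hline
0 & 6 & 1+1+1+1=4\\
2 & 6+2+2=10 & 2+2+2+2=8\\
3 & 6+2+2+2-1=11 & 3+2+2+2=9\\
4 & \text{at least } 7+3+2+2-1=13 & 3+3+3+3=12
\end{array}
\]
In every case some flow remains, so $G_1$ is $\Z_2^2$-connected.
\end{proof}

For $G_2$, direct the edges of $K_{3,3}$ away from the three replaced vertices, and record a flow as a $3\times3$ matrix whose rows correspond to those vertices. Lemma \ref{replace}(1) says that $G_2$ is $S$-connected if and only if the following holds.
\begin{quote}
Given $r_1,r_2,r_3,c_1,c_2,c_3\in S$ with $\sum r_i=\sum c_j$, and given a $3\times3$ matrix $F$ over $S$, there is a matrix with nonzero entries, row sums $r_i$ and column sums $c_j$ whose $i$th row differs from the $i$th row of $F$ for each $i$.
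\end{quote}
We call such a matrix a {\bf solution}.

\begin{theorem}\label{thmG2}
The graph $G_2$ is $\Z_4$-connected and is not $\Z_2^2$-connected.
\end{theorem}

\begin{proof}
Write $\Z_2^2=\{0,a,b,c\}$. Take row sums $0,0,0$ and column sums $a,b,c$, and let every row of $F$ be $(a,b,c)$. Each row of a solution is a permutation of $(a,b,c)$ other than the identity, so it agrees with $(a,b,c)$ in at most one position. By Lemma \ref{lists}, each column contains its own sum as an entry, so there is an agreement in every position. The rows are therefore $(a,c,b)$, $(c,b,a)$ and $(b,a,c)$ in some order. But then the first column sums to $0$. Thus $G_2$ is not $\Z_2^2$-connected.

Now work over $\Z_4$, where we call $1,3$ odd and $0,2$ even. Suppose that some data $r_i,c_j,F$ have no solution. We may assume that the $i$th row of $F$ has nonzero entries and sum $r_i$, since any other row forbids nothing and can be exchanged for such a row.

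Call $x\in\Z_4^3$ a {\bf candidate} for column $j$ if $\sum x_i=c_j$ and $x_i\notin\{0,F_{ij}\}$ for all $i$. Let $x$ be a candidate and let $k\neq j$. If there were $y$ with $\sum y_i=c_k$ and $y_i\notin\{0,r_i-x_i\}$ for all $i$, then $x$, $y$ and $r-x-y$ would be the columns of a solution. So Lemma \ref{lists} gives:
\begin{equation}\label{star}
\begin{minipage}{0.8\textwidth}
if $x$ is a candidate for some column, then $x_i=r_i-2$ for all $i$, and the other two column sums are even.
\end{minipage}
\end{equation}
In particular, no column has two candidates.

Suppose a column of $F$ contains both $2$ and an odd entry. Two of its sets $\Z_4\setminus\{0,F_{ij}\}$ are then $\{1,3\}$ and $\{2,z\}$ with $z$ odd, and their sum is all of $\Z_4$. Each element of the third set thus extends to a candidate, which is impossible. Hence every column of $F$ is either all odd or all $2$. It follows that $r_1,r_2,r_3$ have the same parity. After permuting the columns, we may assume that the first two are of the same kind.

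\medskip
\noindent{\bf Case 1.} {\it The first two columns of $F$ are odd.}

Both have a candidate by Lemma \ref{lists}. By \eqref{star}, all $c_j$ are even and both candidates equal $(r_1-2,r_2-2,r_3-2)$. These three entries are nonzero, have the same parity and have even sum, so all of them equal $2$. Thus the row sums are $0,0,0$ and the column sums are $2,2,0$. Both matrices
\[
\pm\begin{pmatrix}1&2&1\\2&1&1\\3&3&2\end{pmatrix}
\]
have these sums. Their first two rows are not forbidden, since each has a $2$ in one of the first two columns. Their third rows differ from each other, so one of the two matrices is a solution, a contradiction.

\medskip
\noindent{\bf Case 2.} {\it The first two columns of $F$ are all $2$.}

Here $r_i=F_{i3}\ne0$. Also $c_1$ and $c_2$ are even, since an odd one would be the sum of four different triples of odd elements, all of them candidates. For odd $g$ and $h$, the matrix
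\[
\begin{pmatrix}
g & h & r_1-g-h\\
c_1+2-g & 2 & r_2-c_1+g\\
2 & c_2+2-h & r_3-c_2+h
\end{pmatrix}
\]
has the required row and column sums. Its first two columns contain no zero, and they contain an odd entry in each row, so no row is forbidden. It remains to make the third column nonzero. If the $r_i$ are all $2$, take $h=-g$; the top entry is $2$ and the other two are odd. If the $r_i$ are all odd, the top entry is odd, and we choose $g\ne c_1-r_2$ and $h\ne c_2-r_3$. Again we have a solution, a contradiction.

\medskip
Hence $G_2$ is $\Z_4$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{thmG1} and \ref{thmG2} give (1) and (2). Parts (2) and (3) of Lemma \ref{replace} give the infinite cubic families.

For the $2$-sums we include the argument of \cite[Section 2]{HLLW}. A {\bf $2$-sum} $\Gamma$ of disjoint graphs $\Gamma_1$ and $\Gamma_2$ is formed by deleting an edge $uv$ of $\Gamma_1$ and identifying $u$ and $v$ with two distinct vertices of $\Gamma_2$. A cut of $\Gamma$ either contains a cut of $\Gamma_2$ or is a cut of $\Gamma_1$, so this operation preserves $3$-edge-connectivity. Direct $uv$ from $u$ to $v$, and let $\delta_d$ be the boundary with value $d$ at $u$, $-d$ at $v$ and $0$ elsewhere. The boundaries of $\Gamma$ are the sums $\beta_1+\beta_2$, where $\beta_i$ is a boundary of $\Gamma_i$ extended by zero. Such a sum is feasible exactly when, for some $d\in S$, the boundary $\beta_1-\delta_d$ is feasible on $\Gamma_1-uv$ and $\beta_2+\delta_d$ is feasible on $\Gamma_2$.

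If both $\Gamma_i$ are $S$-connected, take for $d$ the value on $uv$ of a $\beta_1$-flow of $\Gamma_1$; this shows that $\Gamma$ is $S$-connected. If both $\beta_i$ are infeasible, then $d=0$ fails on $\Gamma_2$ and every $d\neq0$ fails on $\Gamma_1-uv$, so $\Gamma$ is not $S$-connected. Thus a $2$-sum of two examples of the same type is a larger example of that type.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Problem 4.1 of \cite{HLLW} asks for the largest $k$ such that the two groups of order four give the same notion of connectivity on all $3$-edge-connected graphs with at most $k$ edge-cuts of size three. The bounds stated there are $9\le k\le47$. The graph $G_2$ lowers the upper bound to $20$.

To see this, write $d(X)$ for the number of edges leaving $X$. If two $3$-edge-cuts of $G_2$ with sides $X$ and $Y$ crossed, submodularity would give $d(X\cap Y)=d(X\setminus Y)=3$. Then $d(X)$ would be even, which is false. So no $3$-edge-cut crosses the cut around a copy of $K_{2,3}$. Every $3$-edge-cut therefore comes from the host $K_{3,3}$, or from a $K_{3,3}$ obtained by contracting everything outside one copy of $K_{2,3}$. The only $3$-edge-cuts of $K_{3,3}$ surround single vertices. Hence $G_2$ has exactly $18+3=21$ such cuts.

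We do not know whether $20$ and $18$ are the least possible orders in Theorem \ref{main}.

\begin{thebibliography}{9}
\footnotesize

\bibitem{HLLW} M. Han, J. Li, X. Li and M. Wang, Group connectivity under $3$-edge-connectivity, arXiv:2009.06867 (2020).

\bibitem{HMS} R. Hu\v{s}ek, L. Moheln\'{i}kov\'{a} and R. \v{S}\'{a}mal, Group connectivity: $\Z_4$ v.\ $\Z_2^2$, arXiv:1711.03895 (2017).

\bibitem{JLPT} F. Jaeger, N. Linial, C. Payan and M. Tarsi, Group connectivity of graphs -- a nonhomogeneous analogue of nowhere-zero flow properties, J. Combin. Theory Ser. B 56 (1992), 165--182.

\bibitem{LLSZ} H.-J. Lai, X. Li, Y. Shao and M. Zhan, Group connectivity and group colorings of graphs -- a survey, Acta Math. Sin. (Engl. Ser.) 27 (2011), 405--434.

\bibitem{LT} R. Langhede and C. Thomassen, Group connectivity and group coloring: small groups versus large groups, arXiv:2010.07084 (2020).

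\bibitem{Meredith} G. H. J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, J. Combin. Theory Ser. B 14 (1973), 55--60.

\bibitem{Tutte} W. T. Tutte, A contribution to the theory of chromatic polynomials, Canad. J. Math. 6 (1954), 80--91.

\end{thebibliography}

\end{document}
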